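\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\D}{\mathcal D}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\begin{center}
{\large\bf Loop equations by reversing paths}

\medskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}

\noindent
We give a short proof of the Berg\`ere--Eynard loop equations for an arbitrary differential system of order $2$, including their explicit rational terms. Each equation is read from the second Taylor coefficient of a single trace.

\section{Introduction}

In a one-matrix model with measure $dH\,e^{-\Tr V(H)}$, the connected correlators
\begin{equation}
\Big\langle \prod_{i=1}^m \Tr\frac{1}{x_i-H}\Big\rangle_c
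\end{equation}
can be approached in two ways. Integration by parts relates them through loop equations, and orthogonal polynomials express them through a Christoffel--Darboux kernel. Such a kernel exists for every traceless $2\times2$ system $\Psi'=\D\Psi$. Berg\`ere and Eynard \cite{BE} showed that the resulting correlators $W_m$ always obey loop equations, although there is no longer an integral to integrate by parts.

\medskip

Their proof is an induction with a loop insertion operator, whose action is computed case by case in the appendices of \cite{BE}. Algebraic arguments, valid in higher rank, came later. Berg\`ere, Borot and Eynard \cite{BBE} attach a sheet index to each point, and show that a quadratic expression summed over pairs of sheets is rational. The shortest argument we know of is that of Belliard, Eynard and Marchal \cite{BEM} (see also \cite{BER}). They insert Casimir elements into normal ordered, non-connected correlators, and obtain the coefficients of a deformed characteristic polynomial. To recover the statement of \cite{BE} from that identity, one must still pass to connected correlators, eliminate the second sheet, and account for the poles at coinciding points.

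\medskip

Here we reach the full statement directly, with no insertion operator, second sheet, Casimir element or generating determinant. We consider a matrix $T(h)$, defined as a sum over the paths from $x+h/2$ to $x-h/2$ which visit $x_1,\dots,x_n$. The quadratic expression in the loop equation is twice the $h^2$ coefficient of one diagonal entry of $T(h)$. Reversing the paths gives
\begin{equation}\label{intro}
T(h)+T(-h)=\big(\Tr T(h)\big)\,\Id ,
\end{equation}
so this expression is also the $h^2$ coefficient of the trace. There $\Psi(x)$ cancels, and the rational term of \cite{BE} is what remains.

\medskip

Several ingredients are borrowed. The trace formula for $W_m$, and the idea of computing modulo polar parts, are in \cite{BE}. The cutting of a cycle into two paths, and the regularity of $W_m$ on the diagonals, are in \cite[Section 2]{BBE}. Path sums with equal endpoints appear in \cite{BEM}, and point splitting in \cite{BER}. Lemma \ref{shift} is a form of the linear loop equation of \cite{BBE}, stated in \cite[Lemma A.1]{EM}; we prove it by the telescoping used for photon decoupling in gauge theory \cite{MP}. The step we have not found in earlier work is the use of \eqref{intro}. That identity extends to paths the duality formula given in \cite{BE} for one matrix, much as Furry's theorem pairs a fermion loop with its reverse. No result of these papers is assumed below.

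\section{From paths to loop equations}

\subsection{The system and its correlators}

Let $\D(x)$ be a traceless $2\times2$ matrix of rational functions. Let $U\subset\mathbb C$ be an open set avoiding its poles, on which we are given a holomorphic solution of
\begin{equation}
\Psi'=\D\,\Psi,\qquad
\Psi=\begin{pmatrix}\psi&\phi\\ \tilde\psi&\tilde\phi\end{pmatrix},\qquad \det\Psi=1 .
\end{equation}
The set $U$ need not be connected, so different branches of $\Psi$ may be used near different points.

\begin{definition}
The Christoffel--Darboux kernel is
\begin{equation}
K(y,z)=\frac{\psi(y)\tilde\phi(z)-\tilde\psi(y)\phi(z)}{y-z}
=\frac{\big(\Psi(y)^{-1}\Psi(z)\big)_{22}}{y-z}.
\end{equation}
The correlator $W_1(x)$ is the value at $y=z=x$ of the holomorphic function $K(y,z)-1/(y-z)$. For $m\ge2$,
\begin{equation}
W_m(u_1,\dots,u_m)=-\frac{\delta_{m,2}}{(u_1-u_2)^2}
-(-1)^m\sum_{\sigma}\prod_{i=1}^m K(u_i,u_{\sigma(i)}),
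\end{equation}
where $\sigma$ runs over the $m$-cycles of $\{1,\dots,m\}$.
\end{definition}

These functions are symmetric. We omit the index $m$ when the arguments determine it. We also need the projector
\begin{equation}
M(x)=\Psi(x)\begin{pmatrix}0&0\\0&1\end{pmatrix}\Psi(x)^{-1}.
\end{equation}

\subsection{Loop equations}

Let $L=\{x_1,\dots,x_n\}$ be a set of $n\ge0$ distinct points of $U$.

\begin{definition}
Put $P_1(x)=\det\D(x)$. For $n\ge1$, put
\begin{equation}
Q_{n+1}(x;L)=\sum_{(u_1,\dots,u_n)}
\frac{\Tr \D(x)M(u_1)\cdots M(u_n)}{(x-u_1)(u_1-u_2)\cdots(u_n-x)},
\end{equation}
summed over the orderings of $L$. Let $P_{n+1}(x;L)$ be the function $(-1)^nQ_{n+1}(x;L)$ with its polar parts at $x=x_1,\dots,x_n$ subtracted.
\end{definition}

These are the functions $P_{n+1}$ of \cite{BE}. For $n\geq 2$ the subtracted poles are simple, and for $n=1$ the definition reads
\begin{equation}
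P_2(x;x_1)=\Tr\frac{\D(x)-\D(x_1)-(x-x_1)\D'(x_1)}{(x-x_1)^2}\,M(x_1).
\end{equation}
By construction $P_{n+1}$ is rational in $x$, and its finite poles are among those of $\D$. For $n\ge1$ their orders do not exceed those of $\D$, and if $\D(x)=O(x^d)$ at infinity, the polynomial part of $P_{n+1}$ has degree at most $d-2$.

\begin{theorem}[Berg\`ere--Eynard]\label{main}
Each $W_m$ extends holomorphically to $U^m$. For all $n\ge0$ and $x\in U$,
\begin{equation}\label{loop}
\begin{split}
-P_{n+1}(x;L)={}&W(x,x,L)+\sum_{J\subset L}W(x,J)\,W(x,L\setminus J)\\
&+\sum_{j=1}^n\frac{\partial}{\partial x_j}\,
\frac{W(x,L\setminus\{x_j\})-W(L)}{x-x_j}.
\end{split}
\end{equation}
\end{theorem}

\subsection{Correlators in terms of a traceless matrix}

For matrices $X_1,\dots,X_m$ placed at distinct points $u_1,\dots,u_m$, $m\geq 2$, consider the sum over $m$-cycles
\begin{equation}
C(X_1,\dots,X_m)=\sum_\sigma
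\frac{\Tr X_1X_{\sigma(1)}\cdots X_{\sigma^{m-1}(1)}}{\prod_i(u_i-u_{\sigma(i)})}.
\end{equation}
Inside a trace, the factors $\mathrm{diag}(0,1)$ of the matrices $M$ select $(2,2)$ entries. Therefore
\begin{equation}\label{WC}
W(u_1,\dots,u_m)+\frac{\delta_{m,2}}{(u_1-u_2)^2}=-C\big(-M(u_1),\dots,-M(u_m)\big).
\end{equation}

\begin{lemma}\label{shift}
For $m\ge3$, adding a multiple of $\Id$ to any $X_i$ does not change $C$.
\end{lemma}

\begin{proof}
By linearity, we must show that $C=0$ when some point $p$ carries the matrix $\Id$. Fix a cycle on the other points. Inserting $p$ in its edge $u\to v$ multiplies the corresponding term by
\[
\frac{u-v}{(u-p)(p-v)}=\frac1{u-p}-\frac1{v-p},
\]
and these factors add up to zero around the cycle.
\end{proof}

For $m\ge3$ we may thus replace any of the matrices $-M(u)$ in \eqref{WC} by
\begin{equation}
N(u)=\tfrac12\Id-M(u),\qquad \Tr N(u)=0 .
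\end{equation}

\subsection{Sums over paths}

Fix $x\in U\setminus L$, and write $y=x+h/2$ and $z=x-h/2$ with $h$ small. Changing the sign of $h$ exchanges $y$ and $z$.

\begin{definition}
Put $S_\emptyset(y,z)=\Id/(y-z)$. For a nonempty $J\subset L$, put
\begin{equation}\label{S}
S_J(y,z)=\sum_{(u_1,\dots,u_k)}
\frac{N(u_1)\cdots N(u_k)}{(y-u_1)(u_1-u_2)\cdots(u_k-z)},
\end{equation}
summed over the orderings of $J$. For every $J\subset L$, put
\begin{equation}
T_J(h)=h\,\Psi(y)^{-1}S_J(y,z)\,\Psi(z),\qquad t_J(h)=T_J(h)_{22}.
\end{equation}
\end{definition}

The matrix $T_J$ is holomorphic in $(h,x,L)$ near $h=0$, and we write
\begin{equation}\label{taylor}
t_J(h)=\delta_{J,\emptyset}+h\,w_J+O(h^2).
\end{equation}

\begin{lemma}\label{paths}
We have
\begin{gather}
w_J=W(x,J)\ \text{ if }|J|\ne1,\qquad w_{\{u\}}=W(x,u)+\frac1{2(x-u)^2},\label{close}\\
h^2\,W(y,z,L)+\delta_{n,0}=\sum_{J\subset L}t_J(h)\,t_{L\setminus J}(-h),\label{cut}\\
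t_L(h)+t_L(-h)=\Tr T_L(h).\label{reverse}
\end{gather}
\end{lemma}

\begin{proof}
{\it Closing a path.} For $J=\emptyset$, \eqref{close} is the definition of $W_1$. Otherwise $w_J=\Tr M(x)S_J(x,x)$. For $|J|\ge2$ this is $W(x,J)$, by \eqref{WC} and Lemma \ref{shift}. For $J=\{u\}$ it is $(\Tr M(x)M(u)-\frac12)/(x-u)^2$, while $W(x,u)=(\Tr M(x)M(u)-1)/(x-u)^2$.

\smallskip
{\it Cutting a cycle.} A cycle on $\{y,z\}\cup L$ consists of a path from $y$ to $z$ through some $J\subset L$, and a path back through $L\setminus J$. Placing the matrices $N$ at the points of $L$ in \eqref{WC}, we get
\[
W(y,z,L)+\frac{\delta_{n,0}}{h^2}
=-\sum_{J\subset L}\Tr M(y)\,S_J(y,z)\,M(z)\,S_{L\setminus J}(z,y).
\]
Each trace is the product of $t_J(h)/h$ and $t_{L\setminus J}(-h)/(-h)$, which gives \eqref{cut}.

\smallskip
{\it Reversing a path.} The adjugate $X^\#=(\Tr X)\Id-X$ of a $2\times2$ matrix is linear in $X$ and reverses products. Here $\Psi^\#=\Psi^{-1}$ and $N^\#=-N$. Take the adjugate of \eqref{S} and read each ordering backwards. The numerator produces $k$ minus signs and the denominator $k+1$, so $S_J(y,z)^\#=-S_J(z,y)$; this also holds for $J=\emptyset$. Hence $T_L(h)^\#=T_L(-h)$, and the $(2,2)$ entry of this equality is \eqref{reverse}.
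\end{proof}

\subsection{Proof of Theorem \ref{main}}

The right side of \eqref{cut} is holomorphic, is even in $h$, and equals $\delta_{n,0}$ at $h=0$. So $W(y,z,L)$ is holomorphic at $h=0$. By symmetry, each $W_m$ is holomorphic wherever at most one pair of its arguments coincides. The remaining points form an analytic set of codimension at least $2$, and a holomorphic function always extends across such a set (Riemann's second extension theorem). Thus $W_m$ is holomorphic on $U^m$.

\medskip

Let $[h^2]$ denote the coefficient of $h^2$. By \eqref{taylor}, taking this coefficient in \eqref{cut} gives $W(x,x,L)=2[h^2]t_L-\sum_Jw_Jw_{L\setminus J}$. With \eqref{reverse}, this becomes
\begin{equation}\label{key}
\boxed{\;W(x,x,L)+\sum_{J\subset L}w_J\,w_{L\setminus J}=[h^2]\Tr T_L(h).\;}
\end{equation}
By cyclicity of the trace,
\begin{equation}\label{trace}
\Tr T_L(h)=h\Tr\big(\Gamma\,S_L(y,z)\big),\qquad
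\Gamma=\Psi(z)\Psi(y)^{-1}=\Id-h\D(x)+O(h^2).
\end{equation}

For $n=0$, since $\det\Gamma=1$, this trace is
\[
\Tr\Gamma=2-\det(\Id-\Gamma)=2-h^2\det\D(x)+O(h^3),
\]
and \eqref{key} is exactly \eqref{loop}.

\medskip

For $n\ge1$, write $f\equiv g$ when $f-g$ is a rational function of $x$ which vanishes at infinity and has no pole outside $L$. Let $E(x)$ be the right side of \eqref{loop}. By \eqref{close}, both $E(x)$ and the left side of \eqref{key} are congruent to
\[
W(x,x,L)+\sum_{J\subset L}W(x,J)\,W(x,L\setminus J)
+\sum_{j=1}^n\frac{W(x,L\setminus\{x_j\})}{(x-x_j)^2}.
\]
Indeed, the terms left out are $-\sum_j\partial_{x_j}\big(W(L)/(x-x_j)\big)$ for the former, and $\frac12\delta_{n,2}(x-x_1)^{-2}(x-x_2)^{-2}$ for the latter. So \eqref{key} and \eqref{trace} give
\[
E(x)\equiv-\Tr\D(x)S_L(x,x)+\frac{d}{dh}\Big|_{h=0}\Tr S_L(y,z).
\]
The last term is $\equiv0$, because $x$ and $h$ enter \eqref{S} only through the denominators $y-u_1$ and $u_n-z$. Moreover,
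\[
\Tr\D(x)S_L(x,x)=C\big(\D(x),N(x_1),\dots,N(x_n)\big)=(-1)^nQ_{n+1}\equiv P_{n+1},
\]
where the second equality follows from Lemma \ref{shift} if $n\ge2$, and from $\Tr\D=0$ if $n=1$.

Therefore $E+P_{n+1}\equiv0$. But $E$ is holomorphic at the points of $L$, since the $W_m$ are holomorphic and symmetric, and so is $P_{n+1}$ by its definition. A rational function which has no pole and vanishes at infinity is zero. Hence $E=-P_{n+1}$. \qed

\subsection{Examples}

$\bullet$ For $L=\{u\}$ we have $\Tr S_L=0$, and \eqref{key} reads
\begin{equation}
W_3(x,x,u)+2W_1(x)W_2(x,u)+\frac{W_1(x)}{(x-u)^2}=-\frac{\Tr\D(x)M(u)}{(x-u)^2}.
\end{equation}
Since $W_1=-\Tr\D M$ and $M'=[\D,M]$, the polar part of the right side at $x=u$ is $\partial_u\big(W_1(u)/(x-u)\big)$. Subtracting it from both sides gives \eqref{loop}.

\medskip
\noindent
$\bullet$ For the Airy system, $\D(x)=\left(\begin{smallmatrix}0&1\\x&0\end{smallmatrix}\right)$ and $P_1(x)=-x$. For $n\ge1$, the function $P_{n+1}$ has no finite pole and no polynomial part, so it vanishes. The right side of \eqref{loop} is then $x\,\delta_{n,0}$, which is the form used in \cite{BE} to identify the Airy correlators with those of the topological recursion.

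\section{Conclusion}

All the loop equations of a system of order $2$ come from the identity \eqref{key}, and no induction on the number of points is needed. The differential equation enters only through the first order expansion of $\Gamma$ in \eqref{trace}. Rationality of $\D$ serves only to make $P_{n+1}$ rational, so \eqref{loop} holds for every holomorphic traceless $\D$.

\medskip

The reversal of paths relies on the adjugate being linear, which is special to $2\times2$ matrices. For systems of higher order we refer to \cite{BBE,BEM}.

\end{document}
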